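\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\sg}{\textnormal{sg}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\GL}{\textnormal{GL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\numberwithin{example}{section}

\title[Mock theta functions and Ax-Lindemann-Weierstrass]{Mock theta functions, partial theta functions, and~the~Ax-Lindemann-Weierstrass~theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By viewing mock theta functions and partial theta functions as continuous functions on $\Gamma\backslash\SL_2(\mathbb{R})$, we prove for them an Ax-Lindemann-Weierstrass theorem with derivatives of all orders. The arguments may be arbitrary nonconstant meromorphic functions on a Riemann surface. We give a necessary and sufficient condition for the composite functions, together with the Eisenstein series, to be algebraically independent over all meromorphic functions on that surface. In particular, no identity can link Appell-Lerch sums or Hecke-type double sums whose nomes are pairwise multiplicatively independent algebraic functions. The same method shows that near the unit circle the suitably scaled absolute values of such functions become independent random variables.
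\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{introduction}\label{section:introduction}

Throughout, $\tau$ lies in the upper half-plane $\HH$, $y:=\Im\tau$, and $q^r:=e^{2\pi ir\tau}$. Our notation is
\begin{gather*}
(x)_n:=\prod_{k=0}^{n-1}(1-q^kx),\ \ \eta(\tau):=q^{1/24}(q)_\infty,\ \ j(x;q):=\sum_n(-1)^nq^{\binom n2}x^n,\\
P:=1-24\sum_{n\ge1}\frac{nq^n}{1-q^n},\ \ Q:=1+240\sum_{n\ge1}\frac{n^3q^n}{1-q^n},\ \ R:=1-504\sum_{n\ge1}\frac{n^5q^n}{1-q^n}.
\end{gather*}

Ramanujan left two kinds of statement about his mock theta functions: identities among them, and the claim that they cannot be reduced to theta functions. Hickerson and Mortenson \cite{HM} gave a uniform treatment of many of the identities. They expanded Hecke-type double sums
\begin{equation*}
f_{a,b,c}(x,z,q):=\sum_{\sg(r)=\sg(s)}\sg(r)(-1)^{r+s}x^rz^sq^{a\binom r2+brs+c\binom s2},
\end{equation*}
where $\sg(r)$ is $1$ for $r\ge0$ and $-1$ otherwise, in theta functions and Appell-Lerch sums
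\begin{equation*}
m(x,q,z):=\frac1{j(z;q)}\sum_r\frac{(-1)^rq^{\binom r2}z^r}{1-q^{r-1}xz}.
\end{equation*}
Their guide was an analogy with partial theta functions. All of these identities are linear in the Appell-Lerch sums, and the only changes of nome in them have the form $q\mapsto\zeta q^r$, with $\zeta$ a root of unity and $r$ rational.

One would like to know that there are no identities of any other kind. Building on Zwegers \cite{Zw}, Griffin, Ono, and Rolen \cite{GOR} proved Ramanujan's claim by showing that no weakly holomorphic modular form cuts out the singularities of a mock theta function. This leaves open the possibility of nonlinear or differential relations among, say, $f(q)$, $f(q/2)$, and $f(q^{\sqrt2})$, where $f(q):=\sum_{n\ge0}q^{n^2}/(-q)_n^2$.

Results which exclude such relations are called Ax-Lindemann-Weierstrass theorems, after Ax's work \cite{Ax} on the exponential function. For the modular invariant and its derivatives at algebraic arguments the theorem is due to Pila \cite{P1,P2}. It was extended by Pila and Tsimerman \cite{PT} and by Casale, Freitag, and Nagloo \cite{CFN}. Those proofs rest on exact invariance under a group or on an algebraic differential equation, and mock theta functions have neither. We work instead at the natural boundary. The following class contains both sides of the analogy in \cite{HM}.

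\begin{definition}\label{definition:weight}
Let $k\in\{\frac12,\frac32\}$. A function $h$ on $\HH$ has \emph{weight $k$} if $h/\eta^{2k}$ is invariant under a subgroup of finite index in $\SL_2(\mathbb{Z})$ and has at most exponential growth at the cusps. It is a \emph{cusp form} if, in addition, it is holomorphic and $y^{k/2}|h|$ is bounded.
\end{definition}

\begin{definition}\label{definition:eichler}
Let $\sigma$ and $\rho$ be cusp forms of weight $\frac32$, and put
\begin{equation}\label{equation:E-def}
E_{\sigma,\rho}(\tau):=\int_0^\infty\Big(\frac{\overline{\sigma(\tau+iv)}}{\sqrt{2y+v}}+\frac{\rho(\tau+iv)}{\sqrt v}\Big)\,dv.
\end{equation}
A holomorphic function $F$ on $\HH$ is an \emph{Eichler function} with \emph{shadow} $\overline\sigma+\rho$ if $\widehat F:=F-E_{\sigma,\rho}$ has weight $\frac12$.
\end{definition}
\noindent Mock theta functions arise from $\rho=0$, and partial theta functions from $\sigma=0$; see Section \ref{section:known}. We call two functions $\varphi$ and $\psi$ \emph{equivalent} if $\psi=(a\varphi+b)/(c\varphi+d)$ for some integers $a,b,c,d$ with $ad-bc>0$.

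\begin{theorem}\label{theorem:main}
Let $F_1,\dots,F_m$ be Eichler functions with linearly independent shadows. Let $\varphi_1,\dots,\varphi_n$ be nonconstant meromorphic functions on a connected Riemann surface $\mathcal S$, and let $D\subset\mathcal S$ be a disc which they all map into $\HH$. The functions
\begin{equation}\label{equation:family}
P(\varphi_i),\ Q(\varphi_i),\ R(\varphi_i),\ F_\ell^{(k)}(\varphi_i)\qquad(1\le i\le n,\ 1\le\ell\le m,\ k\ge0)
\end{equation}
on $D$ are algebraically independent over the field of all meromorphic functions on $\mathcal S$ if and only if
\begin{itemize}
\item[\textup{I}.] each $\varphi_i$ takes a real value somewhere on $\mathcal S$, and
\item[\textup{II}.] no two of the $\varphi_i$ are equivalent.
\end{itemize}
\end{theorem}
\noindent Condition I is automatic if $\mathcal S$ is an algebraic curve or the complex plane. For an algebraic curve and $m=0$ we recover the one-variable case of \cite{P2}.

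To put the theorem in terms of $q$-series, call $\zeta q^r$ a \emph{monomial}. Let $\mathbb K$ be the field of meromorphic functions on $\HH$ which are algebraic over $\mathbb{C}(q,P,Q,R)$. Let $\mathcal L$ be the $\mathbb K$-vector space spanned by $1$ and the Eichler functions. It contains the theta functions, partial theta functions, and Appell-Lerch sums with monomial arguments. Hence it contains the classical mock theta functions and the Hecke-type double sums with monomial arguments to which the expansions of \cite{HM} apply.

\begin{corollary}\label{corollary:nomes}
Let $A_1,\dots,A_m\in\mathcal L$ be such that $1,A_1,\dots,A_m$ are linearly independent over $\mathbb K$. Let $q_1(t),\dots,q_n(t)$ be nonconstant algebraic functions, holomorphic on a disc where $0<|q_i|<1$. Suppose that $q_i^a\ne q_{i'}^b$ for all $i\ne i'$ and all positive integers $a,b$. Choose logarithms and set $\varphi_i:=(\log q_i)/2\pi\sqrt{-1}$. Then the functions $P(\varphi_i)$, $Q(\varphi_i)$, $R(\varphi_i)$, $A_\ell^{(k)}(\varphi_i)$ are algebraically independent over $\mathbb{C}(t)$.
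\end{corollary}
\noindent Our second result is the statistical counterpart of Theorem \ref{theorem:main}.

\begin{theorem}\label{theorem:law}
Let $F$ be an Eichler function. Let $\varphi_1,\dots,\varphi_n$ be pairwise inequivalent real-analytic functions with positive derivative on a compact interval $I$. Choose $u$ uniformly at random from $I$ and put $\tau_i:=\varphi_i(u+\sqrt{-1}\,y)$. As $y\to0^+$, the random variables $(\Im\tau_i)^{1/4}|F(\tau_i)|$ converge jointly in distribution to independent random variables, with a common law depending only on $F$.
\end{theorem}

We give two examples.
\begin{example}
Let $f$, $f_0$, and $\mathcal F_0$ be Ramanujan's functions of orders three, five, and seven. Then $q^{-1/24}f$, $q^{-1/60}f_0$, and $q^{-1/168}\mathcal F_0$ are Eichler functions with $\rho=0$. Their forms $\sigma$ are nonzero and have exponents of the shape $n^2/24$, $n^2/60$, and $n^2/168$ respectively \cite{Zw,Za}. The partial theta function $q^{1/8}\sum_{n\ge0}(-1)^nq^{n(n+1)/2}$ equals $\frac12E_{0,\eta^3}$. The four shadows are therefore linearly independent. Take $\mathcal S=\mathbb{C}$. Theorem \ref{theorem:main} shows that these four functions, taken at
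\begin{equation*}
q,\quad q/2,\quad q^{\sqrt2},\quad e^{2\pi i\sqrt2}q,
\end{equation*}
together with all their derivatives, satisfy no polynomial relation whose coefficients are entire functions of $\tau$.
\end{example}

\begin{example}
The argument may itself be a mock theta function. Let $\mathcal S$ be the universal cover of $\{q:|q|<1,\ f(q)\ne1\}$, and let $\varphi:=\log(f(q)-1)/2\pi i$. Because $f(0)=1$ and $f$ is unbounded, $\varphi$ takes a real value. Hence $f(f(q)-1)$ satisfies no algebraic differential equation with coefficients meromorphic in the unit disc.
\end{example}

We point out two limits of these results. We do not prove the stronger Ax-Schanuel statement, which would concern arbitrary germs $\varphi_i$. Also, $x$ and $z$ in $m(x,q,z)$ are always monomials.

Several ideas in the proof come from earlier work. Theta sums were studied as functions on a homogeneous space by Marklof \cite{Mk} and by Cellarosi and Marklof \cite{CM}. The roughness used in Lemma \ref{lemma:rough} is a known feature of boundary values of automorphic forms; see Miller and Schmid \cite{MiS}. Proposition \ref{proposition:equi} is close to theorems of Marklof and Str\"ombergsson \cite{MS}, Shah \cite{Sh}, and Yang \cite{Y}, and we prove it by the linearization method of Dani and Margulis \cite{DM}.

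Section \ref{section:prelim} fixes notation and states the results that we quote. In Section \ref{section:Phi} we extend the derivatives of an Eichler function to continuous functions on $\Gamma\backslash\SL_2(\mathbb{R})$ and show that these are algebraically independent. Section \ref{section:equi} contains the equidistribution result. Theorems \ref{theorem:main} and \ref{theorem:law} are proved in Section \ref{section:proofs}. In Section \ref{section:known} we identify the classical functions as elements of $\mathcal L$, and in Section \ref{section:cor} we deduce Corollary \ref{corollary:nomes}.

\section{Preliminaries}\label{section:prelim}

Put $G:=\SL_2(\mathbb{R})$ and
\begin{equation*}
n(u):=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad a(y):=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad b(\tau):=n(\Re\tau)\,a(\Im\tau).
\end{equation*}
For $g\in G$ with bottom row $(c,d)$ we choose a branch of $(cz+d)^{1/2}$ on $\HH$. If $h$ has weight $k$, we write $(h|g)(z):=(cz+d)^{-k}h(gz)$.

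Only finitely many Eichler functions occur at any one time. We fix a subgroup $\Gamma$ of finite index in $\SL_2(\mathbb{Z})$ which serves in Definition \ref{definition:weight} for all the $\widehat F$, $\sigma$, and $\rho$, and which satisfies $\eta^2|\gamma=\eta^2$ for $\gamma\in\Gamma$. Then each $\gamma\in\Gamma$ multiplies $\eta$, $\widehat F$, $\sigma$, and $\rho$ by one and the same sign. Let $X:=\Gamma\backslash G$, with invariant probability measure $\lambda$. The commensurator of $\Gamma$ in $G$ consists of the real multiples of matrices in $\GL_2^+(\mathbb{Q})$ that lie in $G$, so it is countable.

We use the classical fact that $P$, $Q$, and $R$ are algebraically independent over $\mathbb{C}$ \cite{Ma}. We also use three results from homogeneous dynamics.

\begin{proposition}[see {\cite[Section 7]{EM}}, \cite{St}]\label{proposition:horocycle}
The flow $\Gamma g\mapsto\Gamma g\,n(s)$ is ergodic for $\lambda$. For every compact interval $I$ and every $\Psi\in C_c(X)$,
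\begin{equation*}
\lim_{y\to0^+}\frac1{|I|}\int_I\Psi\big(\Gamma n(u)a(y)\big)\,du=\int_X\Psi\,d\lambda.
\end{equation*}
\end{proposition}

\begin{theorem}[Ratner \cite{Ra}]\label{theorem:ratner}
Let $\nu$ be a probability measure on $X^n$ which is invariant and ergodic under a one-parameter unipotent subgroup of $G^n$. Then there is a closed connected subgroup $H\subset G^n$, containing that subgroup, such that $\nu$ is $H$-invariant and is carried by a single $H$-orbit.
\end{theorem}

\begin{proposition}[{Kleinbock and Margulis \cite[Proposition 3.4]{KM}}]\label{proposition:good}
Let $\mathcal V$ be a finite-dimensional space of real-analytic functions near $u_0\in\mathbb{R}$. There are a neighborhood $I_0$ of $u_0$ and constants $C,\alpha>0$ such that, for all nonzero $h\in\mathcal V$, all intervals $J\subset I_0$, and all $\delta>0$,
\begin{equation*}
\big|\{u\in J:|h(u)|<\delta\sup\nolimits_J|h|\}\big|\le C\delta^\alpha|J|.
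\end{equation*}
\end{proposition}

\section{Properties of Eichler functions on $\Gamma\backslash G$}\label{section:Phi}

\subsection{Extension to continuous functions}
Let $F$ be an Eichler function. Because $y^{3/4}|\sigma|$ and $y^{3/4}|\rho|$ are bounded, we have
\begin{equation}\label{equation:cuspbound}
|(\sigma|g)(z)|+|(\rho|g)(z)|\ll(\Im z)^{-3/4}\quad\text{uniformly for }g\in G,\ z\in\HH.
\end{equation}
So the integral (\ref{equation:E-def}) converges for the pair $\sigma|g$, $\rho|g$, and we may define
\begin{equation}\label{equation:Fg}
F_g:=\widehat F|g+E_{\sigma|g,\,\rho|g},\qquad\Phi_k(g):=\frac{F_g^{(k)}(i)}{(\eta|g)(i)}.
\end{equation}

\begin{proposition}\label{proposition:extension}
Each $F_g$ is holomorphic on $\HH$. The functions $\Phi_k(g)$ and $|F_g(i)|$ are well defined and continuous on $X$, and
\begin{equation}\label{equation:Phi-at-b}
\Phi_k(b(\tau))=y^kF^{(k)}(\tau)/\eta(\tau),\qquad|F_{b(\tau)}(i)|=y^{1/4}|F(\tau)|.
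\end{equation}
\end{proposition}
\begin{proof}
The second term of (\ref{equation:E-def}) contributes a holomorphic function. On the first term of the integrand, $\partial/\partial\overline\tau$ acts as $i\,\partial/\partial v$. Hence
\begin{equation*}
\partial E_{\sigma,\rho}/\partial\overline\tau=-i\,\overline\sigma\,(2y)^{-1/2},
\end{equation*}
and the same formula holds for $\sigma|g$, $\rho|g$. Since $F$ is holomorphic, $\partial\widehat F/\partial\overline\tau=i\,\overline\sigma\,(2y)^{-1/2}$. The chain rule then gives $\partial(\widehat F|g)/\partial\overline\tau=i\,\overline{\sigma|g}\,(2y)^{-1/2}$. Thus $F_g$ is holomorphic.

For $z$ in a compact set, (\ref{equation:cuspbound}) bounds the integrand of $E_{\sigma|g,\rho|g}(z)$ by a constant times $v^{-1/2}(1+v)^{-3/4}$. By dominated convergence, $F_g(z)$ is jointly continuous wherever the branch is chosen continuously. By Cauchy's formula so are its derivatives in $z$. A change of branch, or the replacement of $g$ by $\gamma g$, multiplies $F_g$ and $\eta|g$ by the same sign. Finally, the substitution $v\mapsto v/y$ gives $F_{b(\tau)}(z)=y^{1/4}F(\Re\tau+yz)$, and (\ref{equation:Phi-at-b}) follows.
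\end{proof}

The functions $P^*:=P-3/\pi y$, $Q$, and $R$ transform under $\SL_2(\mathbb{Z})$ with weights $2$, $4$, and $6$. Hence
\begin{equation*}
\Phi_P(g):=(P^*|g)(i)+3/\pi,\qquad\Phi_Q(g):=(Q|g)(i),\qquad\Phi_R(g):=(R|g)(i)
\end{equation*}
are real-analytic functions on $X$, with
\begin{equation}\label{equation:PQR-at-b}
\Phi_P(b(\tau))=yP(\tau),\qquad\Phi_Q(b(\tau))=y^2Q(\tau),\qquad\Phi_R(b(\tau))=y^3R(\tau).
\end{equation}

\subsection{Dependence on the endpoint}
Fix $\tau\in\HH$. For $\xi\in\mathbb{R}$ choose $g_\xi\in G$, depending analytically on $\xi$, with $g_\xi i=\tau$ and $g_\xi\infty=\xi$. Choose the branches continuously. Define $F(z,\xi)$ and $h_k(\xi)$ by
\begin{equation*}
F(\cdot,\xi)|g_\xi=F_{g_\xi},\qquad h_k(\xi):=\partial_z^kF(z,\xi)\big|_{z=\tau}.
\end{equation*}
By the chain rule, for each $K$ we have
\begin{equation}\label{equation:triangular}
\big(\Phi_k(g_\xi)\big)_{k\le K}=T(\xi)\big(h_k(\xi)\big)_{k\le K},
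\end{equation}
where $T(\xi)$ is an invertible triangular matrix, analytic in $\xi$ and independent of $F$.

Let $\sigma_1$ and $\rho_1$ be the primitives of $\sigma$ and $\rho$ which vanish at $i\infty$. They are periodic, and by (\ref{equation:cuspbound}) they extend continuously to $\mathbb{R}$. Put $\kappa_k(w):=\partial_z^k(z-w)^{-1/2}|_{z=\tau}$, with the principal branch for $w$ near $\mathbb{R}$.

\begin{lemma}\label{lemma:increment}
There are nonzero constants $c_1,c_2$, independent of $F$, with the following property. Put $B:=c_1\overline{\sigma_1}+c_2\rho_1$ and $\Delta B:=B(\xi+\epsilon)-B(\xi)$. As $\epsilon\to0$ through real values,
\begin{equation*}
\Delta B=O(|\epsilon|^{1/4})\quad\text{and}\quad h_k(\xi+\epsilon)-h_k(\xi)=\kappa_k(\xi)\,\Delta B+O(|\epsilon|^{5/4}).
\end{equation*}
\end{lemma}
\begin{proof}
We rewrite (\ref{equation:E-def}) as
\begin{equation*}
E_{\sigma,\rho}(z)=i\int_{\overline z}^{-i\infty}\frac{\overline{\sigma(\overline w)}\,dw}{\sqrt{-i(z-w)}}-i\int_z^{i\infty}\frac{\rho(w)\,dw}{\sqrt{i(z-w)}}.
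\end{equation*}
Apply this to $\sigma|g$, $\rho|g$ with $g=g_\xi$, and take $gz$ and $gw$ as new variables. Using $gz-gw=(z-w)/((cz+d)(cw+d))$ and $d(gw)=(cw+d)^{-2}dw$, we obtain
\begin{equation}\label{equation:endpoint}
F(z,\xi)=\widehat F(z)+c_1\int_{\overline z}^{\xi}\frac{\overline{\sigma(\overline w)}\,dw}{(z-w)^{1/2}}+c_2\int_z^{\xi}\frac{\rho(w)\,dw}{(z-w)^{1/2}}.
\end{equation}
The paths are hyperbolic geodesics. The square roots are continuous along them and principal near $\xi$. The factors $c_1$ and $c_2$ are eighth roots of unity which depend continuously on $(z,\xi)$, so they are constant.

By Cauchy's theorem, $F(z,\xi+\epsilon)-F(z,\xi)$ is given by the same two integrals taken over the lower and the upper semicircle from $\xi$ to $\xi+\epsilon$. There is no contribution from the vertices on $\mathbb{R}$, by (\ref{equation:cuspbound}). Differentiating at $z=\tau$ replaces $(z-w)^{-1/2}$ by $\kappa_k(w)=\kappa_k(\xi)+O(|\epsilon|)$. On either semicircle $\int|\Im w|^{-3/4}|dw|\ll|\epsilon|^{1/4}$, and both estimates follow.
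\end{proof}

\begin{lemma}\label{lemma:rough}
Let $\xi$ be a real quadratic irrational. If $B(\xi+\epsilon)-B(\xi)=O(|\epsilon|^{1/2})$ as $\epsilon\to0$, then $\sigma=\rho=0$.
\end{lemma}
\begin{proof}
The function $B$ is bounded and harmonic on $\HH$, so it is the Poisson integral of its boundary values. As $B$ is bounded, the assumed estimate holds for all real $\epsilon$. The gradient of $B$ at $\xi+iy$ is therefore
\begin{equation*}
\ll\int_{\mathbb{R}}\frac{|\epsilon|^{1/2}}{\epsilon^2+y^2}\,d\epsilon\ll y^{-1/2}.
\end{equation*}
Hence the continuous $\Gamma$-invariant function $y^{3/4}(|\sigma|+|\rho|)$ tends to zero along the vertical ray ending at $\xi$. That ray is asymptotic to the geodesic joining $\xi$ to its conjugate, whose image in $\Gamma\backslash\HH$ is a closed geodesic. So $\sigma$ and $\rho$ vanish on this geodesic, and hence identically.
\end{proof}

\subsection{Algebraic independence}
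Now let $F_1,\dots,F_m$ have linearly independent shadows, and fix $K$. We write $\Phi_{\ell,k}$, $h_{\ell,k}$, and $B_\ell$ for the functions attached to $F_\ell$. Let $h:=(h_{\ell,k})_{\ell\le m,\,k\le K}$.

\begin{lemma}\label{lemma:independence}
Let $W(\xi,Y)$ be a polynomial in the variables $Y=(Y_{\ell,k})$ whose coefficients are complex-valued analytic functions on $\mathbb{R}$. If $W(\xi,h(\xi))=0$ for all $\xi$, then $W=0$.
\end{lemma}
\begin{proof}
Call such a polynomial a relation. Suppose that nonzero relations exist, and let $d$ be the least of their degrees in $Y$. Let $\mathcal W$ be the space of relations of degree at most $d$, and put
\begin{equation*}
V_\ell:=\sum_{k\le K}\kappa_k(\xi)\frac{\partial}{\partial Y_{\ell,k}}.
\end{equation*}

We first show that each $V_\ell$ annihilates $\mathcal W$. Let $W\in\mathcal W$. By Taylor's formula and Lemma \ref{lemma:increment},
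\begin{equation*}
0=W(\xi+\epsilon,h(\xi+\epsilon))=\sum_\ell\mu_\ell\,\Delta B_\ell+O(|\epsilon|^{1/2}),\qquad\mu_\ell:=(V_\ell W)(\xi,h(\xi)).
\end{equation*}
Let $\xi$ be a quadratic irrational. Lemma \ref{lemma:rough}, applied to $\sum\mu_\ell F_\ell$, shows that this combination has shadow zero. So every $\mu_\ell$ is zero. Such $\xi$ are dense, so $V_\ell W$ is a relation. Its degree is less than $d$, so $V_\ell W=0$.

Next we show that $\mathcal W$ is stable under $\partial/\partial\xi$. Since $V_\ell W=0$, the value $W(\xi+\epsilon,Y)$ does not change when we subtract $\kappa_k(\xi+\epsilon)\Delta B_\ell$ from each $Y_{\ell,k}$. By Lemma \ref{lemma:increment},
\begin{equation*}
0=W\big(\xi+\epsilon,\,h(\xi)+O(|\epsilon|^{5/4})\big)=\epsilon\,\frac{\partial W}{\partial\xi}(\xi,h(\xi))+O(|\epsilon|^{5/4}).
\end{equation*}
Hence $\partial W/\partial\xi\in\mathcal W$.

It follows that $\mathcal W$ is annihilated by the iterated commutators of $\partial/\partial\xi$ with $V_\ell$. These are the operators $\sum_k\kappa_k^{(r)}(\xi)\,\partial/\partial Y_{\ell,k}$, $r\ge0$. The functions $\kappa_k$ are nonzero multiples of $(\tau-\xi)^{-1/2-k}$, so their Wronskian is not zero. Therefore every $\partial W/\partial Y_{\ell,k}$ vanishes. A relation which does not involve $Y$ is zero, so $\mathcal W=0$, a contradiction.
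\end{proof}

\begin{proposition}\label{proposition:zariski}
The image of the map $\Phi:=(\Phi_P,\Phi_Q,\Phi_R,(\Phi_{\ell,k})_{\ell\le m,\,k\le K})$ on $X$ is Zariski dense in $\mathbb{C}^{3+m(K+1)}$.
\end{proposition}
\begin{proof}
Suppose that a polynomial vanishes on the image. Regard it as a polynomial in the last $m(K+1)$ variables, and let $C$ be any of its coefficients. By (\ref{equation:triangular}) and Lemma \ref{lemma:independence}, $C(\Phi_P,\Phi_Q,\Phi_R)$ vanishes at every $g_\xi$. Since $\tau$ is arbitrary and the three functions are even, it vanishes at every $g$ with $g\infty\ne\infty$, and so on all of $G$. By (\ref{equation:PQR-at-b}), $C(yP,y^2Q,y^3R)=0$ on $\HH$. A polynomial in $y$ with holomorphic coefficients vanishes only if its coefficients do. As $P$, $Q$, and $R$ are algebraically independent, $C=0$.
\end{proof}

\section{Equidistribution along inequivalent arguments}\label{section:equi}

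\begin{proposition}\label{proposition:equi}
Let $\varphi_1,\dots,\varphi_n$ and $I$ be as in Theorem \ref{theorem:law}, and put
\begin{equation*}
g_i(u,y):=n(\varphi_i(u))\,a(y\varphi_i'(u)).
\end{equation*}
Let $\nu_y$ be the distribution of $(\Gamma g_1(u,y),\dots,\Gamma g_n(u,y))$ for $u$ uniform in $I$. Then $\nu_y\to\lambda^n$ weakly as $y\to0^+$.
\end{proposition}

\subsection{Reduction to two factors}
We may cut $I$ into finitely many pieces as short as we please. On a short piece $\varphi_i'$ is nearly constant, and functions in $C_c(X)$ are uniformly continuous under right translation. So Proposition \ref{proposition:horocycle} shows that each marginal of $\nu_y$ tends to $\lambda$. Hence every weak limit point $\nu$ of the $\nu_y$ is a probability measure with all marginals $\lambda$. We must show that $\nu=\lambda^n$.

For fixed $s$, Taylor's formula gives
\begin{equation*}
g_i(u+sy,y)=g_i(u,y)\,n(s)\,(1+O(y)).
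\end{equation*}
Thus $\nu$ is invariant under $(n(s),\dots,n(s))$. Because $\lambda$ is ergodic, almost every ergodic component of $\nu$ has all marginals $\lambda$. Take such a component, and let $H$ be the group given by Theorem \ref{theorem:ratner}. Then $H$ projects onto each factor $G$.

The Lie algebra $\mathfrak{sl}_2(\mathbb{R})$ is simple. So if $H$ projects onto every pair of factors, then $H=G^n$ and the component is $\lambda^n$. Otherwise, for some pair the projected Lie algebra is the graph of an automorphism of $\mathfrak{sl}_2(\mathbb{R})$. This automorphism fixes the generator of $n(s)$, so it is conjugation by some $n(s_0)$. The marginal of the component on this pair is then a $G$-invariant probability measure on a set
\begin{equation*}
\{(\Gamma g,\Gamma Mg\,n(s_0)):g\in G\},\qquad M\in G.
\end{equation*}
The stabilizer $\Gamma\cap M^{-1}\Gamma M$ is therefore a lattice, and $M$ lies in the commensurator of $\Gamma$. The commensurator is countable, so Proposition \ref{proposition:equi} follows from the next lemma, applied to each pair of indices.

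\begin{lemma}\label{lemma:avoid}
Let $n=2$, let $M$ lie in the commensurator of $\Gamma$, and let $T>0$. Then
\begin{equation*}
Z:=\{(\Gamma g,\Gamma Mg\,n(s)):g\in G,\ |s|\le T\}
\end{equation*}
satisfies $\nu(Z)=0$.
\end{lemma}

\subsection{Proof of Lemma \ref{lemma:avoid}}
Put $\mathcal M:=\Gamma M\Gamma$. The sets $\mathcal M$ and $\mathcal M^{-1}\mathcal M$ are closed and discrete in $G$, and the second consists of rational matrices. For $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathcal M$ let $k_A(u):=g_2(u,y)^{-1}A\,g_1(u,y)$. Three of its entries are
\begin{equation}\label{equation:entries}
k_{12}=\frac{a\varphi_1+b-\varphi_2(c\varphi_1+d)}{y\sqrt{\varphi_1'\varphi_2'}},\qquad k_{21}=cy\sqrt{\varphi_1'\varphi_2'},\qquad k_{22}=(c\varphi_1+d)\sqrt{\varphi_2'/\varphi_1'}.
\end{equation}
As functions of $u$, the quantities $k_{12}$, $k_{21}$, and $k_{22}-1$ lie in a finite-dimensional space $\mathcal V$ which does not depend on $A$ or $y$. We may assume that $I$ is so short that Proposition \ref{proposition:good} holds on it for $\mathcal V$.

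Fix $0<\delta<1$ and put $L:=2T/\delta$. For a number $0<\epsilon<\frac12$, to be chosen, and $k\in G$, write
\begin{equation*}
\|k\|:=\max\big(|k_{12}|/L,\ |k_{21}|/\epsilon,\ |k_{22}-1|/\epsilon\big).
\end{equation*}
The compact sets $\{\|k\|\le1\}$ shrink to $\{n(s):|s|\le L\}$ as $\epsilon\to0$. Choose a compact set $\Omega_0\subset X$, with $\lambda(\Omega_0)>1-\delta$, consisting of points $\Gamma g$ with $g\infty\notin\mathbb{Q}\cup\{\infty\}$. We claim that there are an open set $\Omega\supset\Omega_0$ and a choice of $\epsilon$ such that
\begin{equation}\label{equation:unique}
\text{if }\Gamma g\in\Omega\text{ and }g'\in G,\text{ then at most one }A\in\mathcal M\text{ has }\|g'^{-1}Ag\|<1.
\end{equation}
If not, there are elements $g_r\to g$ with $\Gamma g\in\Omega_0$, and elements $C_r\ne1$ of $\mathcal M^{-1}\mathcal M$, such that $g_r^{-1}C_rg_r$ converges to some $n(s)$. By discreteness $C_r$ is eventually equal to $g\,n(s)g^{-1}$. This is then a rational unipotent matrix other than $1$ which fixes the irrational point $g\infty$, and that is impossible. This proves the claim.

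Let $\mathcal O\subset X^2$ be the open set of pairs $(\Gamma g,\Gamma g')$ such that $\Gamma g\in\Omega$ and $\|g'^{-1}Ag\|<\delta$ for some $A\in\mathcal M$. It contains $Z\cap(\Omega_0\times X)$. Let $Y$ be the set of $u\in I$ with $(\Gamma g_1(u,y),\Gamma g_2(u,y))\in\mathcal O$. For $u\in Y$, let $A$ be the corresponding matrix, which is unique by (\ref{equation:unique}). Let $J(u)$ be the component of $\{v\in I:\|k_A(v)\|<1\}$ which contains $u$.

For small $y$ we never have $J(u)=I$. Indeed, suppose that $\|k_A\|<1$ on all of $I$, with $y\le1$. Then (\ref{equation:entries}) bounds first $c,d$ and then $a,b$, independently of $y$. So $A$ lies in a fixed finite set. For each $A$ in this set the numerator of $k_{12}$ is not identically zero, because $\varphi_1$ and $\varphi_2$ are inequivalent. Hence $\sup_I|k_{12}|>L$ once $y$ is small.

For small $y$, then, one of the functions $k_{12}/L$, $k_{21}/\epsilon$, $(k_{22}-1)/\epsilon$ has absolute value with supremum $1$ on $J(u)$. By (\ref{equation:unique}), every point of $Y\cap J(u)$ corresponds to the same matrix $A$, so this function is less than $\delta$ in absolute value there. Proposition \ref{proposition:good} gives
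\begin{equation*}
|Y\cap J(u)|\le C\delta^\alpha|J(u)|.
\end{equation*}
Any compact subset of $Y$ is covered by finitely many of the intervals $J(u)$, and in a minimal such cover no point lies in three of them. Hence $|Y|\le2C\delta^\alpha|I|$; that is, $\nu_y(\mathcal O)\le2C\delta^\alpha$. Since $\mathcal O$ is open, the same bound holds for $\nu(\mathcal O)$. Therefore $\nu(Z)\le\delta+2C\delta^\alpha$, and we let $\delta\to0$. \qed

\section{Proofs of Theorems \ref{theorem:main} and \ref{theorem:law}}\label{section:proofs}

In the setting of Proposition \ref{proposition:equi}, put $\tau_i:=\varphi_i(u+\sqrt{-1}\,y)$. Then $\tau_i=\varphi_i(u)+\sqrt{-1}\,y\varphi_i'(u)+O(y^2)$, so
\begin{equation}\label{equation:close}
b(\tau_i)=g_i(u,y)(1+O(y))\quad\text{uniformly for }u\in I.
\end{equation}

\subsection{Proof of Theorem \ref{theorem:law}}
By (\ref{equation:close}) and Proposition \ref{proposition:equi}, the distribution of $(\Gamma b(\tau_1),\dots,\Gamma b(\tau_n))$ tends to $\lambda^n$. By Proposition \ref{proposition:extension}, $(\Im\tau_i)^{1/4}|F(\tau_i)|$ is the value at $\Gamma b(\tau_i)$ of one fixed continuous function on $X$. The theorem follows. \qed

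\subsection{Proof of Theorem \ref{theorem:main}}
We begin with a local statement.

\begin{proposition}\label{proposition:local}
Let $F_1,\dots,F_m$ be as in Theorem \ref{theorem:main}. Let $\varphi_1,\dots,\varphi_n$ be pairwise inequivalent functions which are holomorphic near $t_0\in\mathbb{R}$ and real on $\mathbb{R}$, with $\varphi_i'(t_0)>0$. Then the functions (\ref{equation:family}), on small upper half-discs about $t_0$, are algebraically independent over the field of germs of meromorphic functions at $t_0$.
\end{proposition}
\begin{proof}
A relation involves only derivatives of order at most some $K$. Since $1728\eta^{24}=Q^3-R^2$, we may replace $F_\ell^{(k)}$ by $F_\ell^{(k)}/\eta$ without changing the transcendence degree. Give $P$, $Q$, $R$, and $F_\ell^{(k)}/\eta$ the degrees $1$, $2$, $3$, and $k$. Let $\Theta$ be any one of these functions, $d_\Theta$ its degree, and $\Phi_\Theta$ the corresponding component of $\Phi$. By (\ref{equation:Phi-at-b}) and (\ref{equation:PQR-at-b}),
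\begin{equation}\label{equation:scaling}
\Theta(\tau)=(\Im\tau)^{-d_\Theta}\Phi_\Theta(b(\tau)).
\end{equation}

Suppose that $W(t;\Theta(\varphi_i(t)))=0$, where $W$ is a nonzero polynomial with coefficients holomorphic near $t_0$. Let $W_d$ be its part of highest weighted degree $d$. Choose a real $u_0$ near $t_0$ for which $W_d(u_0;\cdot)$ is not the zero polynomial.

Let $(x_1,\dots,x_n)\in X^n$ be arbitrary. Apply Proposition \ref{proposition:equi} to intervals shrinking to $u_0$, and use (\ref{equation:close}). We obtain a sequence of points $t=u+\sqrt{-1}\,y\to u_0$, with $y>0$, along which $\Gamma b(\varphi_i(t))\to x_i$ for every $i$. Along it $\Im\varphi_i(t)/y\to\varphi_i'(u_0)$. Multiply the relation by $y^d$ and pass to the limit. By (\ref{equation:scaling}) and the continuity of $\Phi$,
\begin{equation*}
W_d\big(u_0;\ \varphi_i'(u_0)^{-d_\Theta}\Phi_\Theta(x_i)\big)=0.
\end{equation*}
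By Proposition \ref{proposition:zariski}, $\Phi(X)^n$ is Zariski dense. So $W_d(u_0;\cdot)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We first show that the conditions are necessary. If $\varphi_i$ takes no real value, then it has no pole and maps all of $\mathcal S$ into $\HH$, so $P(\varphi_i)$ is itself meromorphic on $\mathcal S$. If two of the $\varphi_i$ are equivalent, then the values of $Q^3/(Q^3-R^2)$ at them satisfy a modular equation.

We prove sufficiency by induction on $n$, the case $n=0$ being empty. Let $W$ be a polynomial with coefficients meromorphic on $\mathcal S$ which vanishes at (\ref{equation:family}) on $D$. It then vanishes on the component $U\supset D$ of the open set where all $\varphi_i\in\HH$.

By condition I and the open mapping theorem, $\Im\varphi_1<0$ on some nonempty open set. So the boundary $\partial U$ disconnects $\mathcal S$, and it is therefore uncountable. It lies in the union of the sets $\varphi_i^{-1}(\mathbb{R}\cup\{\infty\})$. Away from the poles and critical points of the $\varphi_i$, these sets are smooth analytic arcs, and two such arcs either coincide locally or meet in isolated points. After discarding countably many points, we thus find $t_0\in\partial U$ with the following properties. It is not a pole or critical point of any $\varphi_i$. The set $\mathcal I$ of indices with $\varphi_i(t_0)\in\mathbb{R}$ is not empty, and the $\varphi_i$ with $i\in\mathcal I$ are real on one and the same arc through $t_0$. For $i\notin\mathcal I$ we have $\varphi_i(t_0)\in\HH$.

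Take one $\varphi_i$ with $i\in\mathcal I$ as the local coordinate at $t_0$. Because $t_0\in\partial U$, all $\varphi_i$ with $i\in\mathcal I$ have positive derivative at $t_0$, and a small upper half-disc about $t_0$ lies in $U$. Regard $W$ as a polynomial in the variables with $i\in\mathcal I$. Its coefficients are polynomials in the remaining variables, and on substituting (\ref{equation:family}) they become germs of meromorphic functions at $t_0$. By Proposition \ref{proposition:local} these germs vanish. By the induction hypothesis, applied on a disc about $t_0$, the coefficients are zero as polynomials. Hence $W=0$.
\end{proof}

\section{Known functions in terms of Eichler functions}\label{section:known}

In this section $x$ and $z$ are monomials and $b$ is a positive rational number. Every finite sum of monomials lies in $\mathbb K$. So does every holomorphic function of weight $\frac12$, since its quotient by $\eta$ is a modular function.

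\smallskip
\noindent{\bf Theta functions.} Up to a rational power of $q$, $j(x;q^b)$ is a modular form of weight $\frac12$. So it lies in $\mathbb K$.

\smallskip
\noindent{\bf Partial theta functions.} Write $-x=\zeta q^{b(\beta+1/2)}$ with $\beta\in\mathbb{Q}$. The unary theta function
\begin{equation*}
\rho:=\sum_n(n+\beta)\zeta^nq^{b(n+\beta)^2/2}
\end{equation*}
is a cusp form of weight $\frac32$. Termwise integration in (\ref{equation:E-def}) gives
\begin{equation*}
E_{0,\rho}=b^{-1/2}\sum_{n\ne-\beta}\sg(n+\beta)\,\zeta^nq^{b(n+\beta)^2/2}.
\end{equation*}
This is an Eichler function with $\widehat F=0$. The partial theta function $\sum_{n\ge0}(-1)^nq^{b\binom n2}x^n$ differs from $\frac12j(x;q^b)+\frac12b^{1/2}q^{-b\beta^2/2}E_{0,\rho}$ by finitely many terms. So it lies in $\mathcal L$.

\smallskip
\noindent{\bf Appell-Lerch sums.} Up to a monomial factor, $m(x,q^b,z)$ is Zwegers' function $\mu$ at a pair of torsion points. By \cite[Theorems 1.11 and 1.16]{Zw} (see also \cite{Za}), after multiplication by a rational power of $q$ and the addition of finitely many terms, it becomes an Eichler function with $\rho=0$ and with $\sigma$ a unary theta function. So $m(x,q^b,z)\in\mathcal L$ whenever it is defined.

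\smallskip
\noindent{\bf Mock theta functions and Hecke-type double sums.} The classical mock theta functions are written as $\mathbb K$-linear combinations of $1$ and Appell-Lerch sums in \cite[Section 4]{HM}. The same is done for two families of sums $f_{a,b,c}$ in \cite[Theorems 0.3 and 0.4]{HM}. These sums lie in $\mathcal L$ for all monomial arguments at which the terms of the expansions are finite.

\section{Proof of Corollary \ref{corollary:nomes}}\label{section:cor}

Take a compact connected Riemann surface on which $t$ and all the $q_i$ are meromorphic. Remove the zeros and poles of the $q_i$, and let $\mathcal S$ be the universal cover of what remains. The $\varphi_i$ are holomorphic on $\mathcal S$. Each $q_i$ takes values of modulus one, so condition I holds.

Suppose that $\varphi_{i'}=(a\varphi_i+b)/(c\varphi_i+d)$ for some $i\ne i'$, with integers $a,b,c,d$ and $ad-bc>0$. If $c=0$ we may take $a,d>0$, and then $q_{i'}^d=q_i^a$, which is excluded. If $c\ne0$, approach a zero of $q_i$ along a ray in a local coordinate $w$. Then $\varphi_{i'}-a/c$ has the exact order of magnitude $1/\log(1/|w|)$. So $q_{i'}$ tends to a nonzero limit at this same rate, which is impossible for a meromorphic function of $w$. Thus condition II holds.

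An Eichler function with shadow zero lies in $\mathbb K$. We can therefore write
\begin{equation*}
A_\ell=\beta_{\ell,0}+\sum_{r=1}^{m'}\beta_{\ell,r}F_r,\qquad\beta_{\ell,r}\in\mathbb K,
\end{equation*}
where $F_1,\dots,F_{m'}$ have linearly independent shadows. By hypothesis the matrix $(\beta_{\ell,r})_{r\ge1}$ has rank $m$. The field $\mathbb K$ is closed under differentiation, by Ramanujan's differential equations for $P$, $Q$, and $R$. Hence $A_\ell^{(k)}$ equals $\sum_{r\ge1}\beta_{\ell,r}F_r^{(k)}$ plus a $\mathbb K$-linear combination of $1$ and lower derivatives of the $F_r$. So the $A_\ell^{(k)}$ are affine-linear forms in the $F_r^{(k)}$ with linearly independent linear parts.

By Theorem \ref{theorem:main}, the functions $P(\varphi_i)$, $Q(\varphi_i)$, $R(\varphi_i)$ are algebraically independent over $\mathbb{C}(t)$, and the $F_r^{(k)}(\varphi_i)$ are algebraically independent over the algebraic closure of the field which these generate. That closure contains $\beta(\varphi_i)$ for every $\beta\in\mathbb K$. Affine-linear forms with independent linear parts in algebraically independent elements are algebraically independent, and the corollary follows. \qed

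\end{document}
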